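\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\title{Boltzmann pseudo-dynamics at finite step: an exact solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boltzmann pseudo-dynamics is a Markov chain of replicas of a glassy system, each thermalized at a fixed overlap $c$ with its predecessor. Franz and Parisi found by a formal replica computation that a long chain obeys the equations of slow Langevin dynamics when the constraints exert no force. We solve the stationary chain of spherical spin glasses rigorously, at finite step and with active constraints. All overlaps self-average and follow a discrete mode coupling equation, and the entropy of the trajectories has a closed form. The solution shows which chain is faithful to the real dynamics. In the pure $p$-spin model, for an explicit range of $c$, a chain that alternates temperature $T$ with infinite temperature freezes exactly at the dynamical temperature $T_d$. Its alpha relaxation converges to that of Langevin dynamics, up to the unit of time. The chain at constant temperature has instead a fluctuation-dissipation ratio equal to $2$, and freezes at $2(\frac{1+c}{2})^{p/2}\,T_d$.
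\end{abstract}

\section{Introduction}

A glassy system equilibrates near its present configuration long before it forgets it. This suggests that slow relaxation can be described as a succession of constrained equilibria \cite{FV}. Franz and Parisi \cite{FP} turned the idea into a Markov chain, which iterates the two replica construction of \cite{FP95}. They assumed replica symmetry, a smooth limit for long chains, and vanishing Lagrange multipliers for the constraints. With these assumptions they recovered the long time equations of Langevin dynamics, whose known solutions describe alpha relaxation \cite{CHS} and aging \cite{CK}. The construction was then extended to liquids \cite{FPU}. Franz, Parisi, Ricci-Tersenghi and Urbani \cite{FPRU} rederived the equations at finite step by integration by parts, assuming that overlaps self-average, and integrated them numerically in the aging regime. They also observed that the chain is reversible with respect to a two replica measure.

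An identity between long time equations does not yet show that two processes relax in the same way. These equations have many solutions, including constant ones, and they leave the fluctuation-dissipation ratio to be fixed by other means. To our knowledge it has not been proved that the chain selects the solution of the real dynamics. The entropy of its trajectories was also left open in \cite{FP}.

Here we settle these questions for the stationary chain of spherical models. We let the temperature take two alternating values, as the definition in \cite{FP} allows, and we keep the step finite and the constraints hard. We prove that all overlaps converge to the solution of one closed recursion, and we compute the entropy per step (Theorem 1). We then find the long time limit of the correlation (Theorem 2) and, in the pure $p$-spin model, the whole alpha relaxation (Theorem 3). When every second replica is at infinite temperature, the alpha relaxation is exactly the Langevin one. When all replicas have the same temperature, the stationary chain relaxes with twice the equilibrium fluctuation-dissipation ratio and has a different transition temperature.

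Throughout, the limit of large volume $N\to\infty$ is taken first. Our results concern the equilibrium part of the correspondence proposed in \cite{FP}. We do not treat aging.

\section{A stationary chain of replicas}

Consider $N$ Ising or spherical spins with Hamiltonian $H$ and overlap $q(S,S')=S\cdot S'/N$. Fix $c\in(0,1)$ and inverse temperatures $\beta_k\ge0$ with $\beta_{k+2}=\beta_k$. Let $\omega_S$ be the uniform probability on the configurations at overlap $c$ with $S$. The replica $S_k$ is drawn from
\begin{equation}
M_k(dS|S_{k-1})=\frac{e^{-\beta_kH(S)}}{Z_k(S_{k-1})}\,\omega_{S_{k-1}}(dS).
\end{equation}
The kernels $M_0$ and $M_1$ are the two conditional laws of
\begin{equation}
\pi(dS_0,dS_1)=\frac1Z\,e^{-\beta_0H(S_0)-\beta_1H(S_1)}\,\omega(dS_0,dS_1),
\end{equation}
where $\omega$ is the uniform probability on pairs at overlap $c$. We draw $(S_0,S_1)$ from $\pi$ and extend the chain to all integer times. Its law is invariant under $k\to k+2$ and $k\to-k$. We write $\langle\cdot\rangle$ for the average over trajectories at fixed $H$, and we set $q_{jk}=q(S_j,S_k)$ and $C_N(j,k)=\langle q_{jk}\rangle$.

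Two choices of temperatures are of special interest.
\begin{enumerate}
\item The \emph{alternating chain} has $(\beta_0,\beta_1)=(\beta,0)$. Its even replicas have exactly the Boltzmann law at $T=1/\beta$, which is the initial condition used in \cite{FP}. It is a hard constraint analogue of the proximal sampler \cite{LST}.
\item The \emph{isothermal chain} has $\beta_0=\beta_1=\beta$. This is the chain studied in \cite{FPRU}, here taken in its stationary state.
\end{enumerate}
To treat them together we put
\begin{equation}
(x,\kappa,\theta)=(1,\,1,\,c^2)\ \ \text{(alternating)},\qquad
(x,\kappa,\theta)=(2,\,1+c,\,c)\ \ \text{(isothermal)}.
\end{equation}

\section{The algebra of the stationary chain}

The replica matrix of \cite{FP} involves two functions. One is the overlap of $S_k$ with $S_j$. The other is its overlap with a \emph{clone} $S'_j$, that is, with a fresh sample from $M_j(\cdot|S_{j-1})$. In the stationary chain the second function is a shift of the first. Indeed, given $S_{j-1}$, the past and the future are independent, and $S_{j-2}$ has the law $M_j(\cdot|S_{j-1})$. Hence for $k\ge j$
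\begin{equation}
\langle q(S'_j,S_k)\rangle=C_N(j-2,k).
\label{shift}
\end{equation}
This is a standard property of two block Gibbs samplers \cite{LWK}. Kabashima \cite{Kab} uses it to obtain the fluctuation-dissipation theorem for a synchronous Monte Carlo method.

The response of $S_k$ to a magnetic field acting only at step $j$ is $R(k,j)=\beta_j\langle q(S_j,S_k)-q(S'_j,S_k)\rangle$ \cite{FPRU}. By (\ref{shift}), the integrated response telescopes:
\begin{equation}
\sum_{j=l+1}^{k}R(k,j)=
\begin{cases}
\beta\,[1-C_N(l,k)] & \text{alternating, $l$ and $k$ even},\\
\beta\,[1+c-C_N(l,k)-C_N(l-1,k)] & \text{isothermal}.
\end{cases}
\label{fdt}
\end{equation}
Wherever the correlation varies slowly, the right side is $\beta(\kappa-xC_N)$. So $x$ is the fluctuation-dissipation ratio of the slow motion, for any Hamiltonian, volume and step. In particular, the equilibrium solution of \cite{FP}, which has ratio $1$, cannot describe the stationary isothermal chain.

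We will also use the spectral theorem. Let $e_n$ denote the correlation between thermal replicas $n$ places apart, namely $C_N(0,2n)$ in the alternating chain and $C_N(0,n)$ in the isothermal one. The corresponding transition operator is a self-adjoint contraction, and it is positive in the alternating case. Therefore
\begin{equation}
e_n=\int\lambda^n\,\rho(d\lambda),
\label{spec}
\end{equation}
with $\rho$ a probability on $[0,1]$ (alternating) or on $[-1,1]$ (isothermal). This form is preserved by disorder averages and by the limit $N\to\infty$.

\section{Spherical $p$-spin models}

From now on $|S|^2=N$ and
\[
H(S)=\sum_{p\ge2}\sqrt{a_p}\,N^{-(p-1)/2}\sum_{i_1,\dots,i_p}J_{i_1\dots i_p}S_{i_1}\cdots S_{i_p},
\]
with independent standard Gaussian couplings. The covariance of $H$ is $Nf(q)$, where $f(q)=\sum_pa_pq^p$ is a polynomial of degree at least $3$. We denote by $\Pb$ the joint law of the disorder and the chain. Define
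\begin{equation}
\Psi_k(v)=\beta_k^2f(v)+\frac{v}{1-c^2}+\log(1-v),\qquad c^2\le v<1 .
\end{equation}
We use two static conditions.
\begin{itemize}
\item[(A)] Each $\Psi_k$ has a unique maximum point $u_k$.
\item[(B)] The pair is annealed: $\log\E Z-\E\log Z=o(N)$.
\end{itemize}
Condition (A) excludes at most countably many temperatures, because $\max\Psi_k$ is convex in $\beta_k^2$ and distinct maximum points give distinct slopes. For the alternating chain, (B) says that $T$ is not below the static transition. Both conditions will be proved in the setting of Theorem 3. At the maximum point we have, also when $\beta_k=0$,
\begin{equation}
\frac1{1-u_k}=\frac1{1-c^2}+\beta_k^2f'(u_k),\qquad \beta_k^2f''(u_k)(1-u_k)^2\le1 .
\label{bond}
\end{equation}

\medskip\noindent
{\bf Theorem 1.} \emph{Assume (A) and (B). As $N\to\infty$, each overlap $q_{jk}$ converges in probability to a constant $C(j,k)$. One has $C(l,l)=1$, $C(l,l+1)=c$, $C(l,l+2)=u_l$, and for $k\ge l+3$, $C(l,k)$ is the unique solution with $|C(l,k)|\le\sqrt{u_lu_k}$ of}
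\begin{equation}
\frac{C(l,k)-c\,C(l,k-1)}{1-c^2}
=\beta_k\sum_{j=l+2}^{k}\beta_j\,f'(C(j-2,k))\,\big[C(l,j-2)-C(l,j)\big].
\label{main}
\end{equation}
\emph{The entropy of step $k$ per spin, $-N^{-1}\log\big(dM_k/d\omega_{S_{k-1}}\big)(S_k)$, converges in probability to}
\begin{equation}
\Sigma_k=\frac12\Big[\log\frac{1-u_k}{1-c^2}+\frac{u_k-c^2}{1-c^2}-\beta_k^2\big(f(1)-f(u_k)\big)\Big].
\label{entropy}
\end{equation}

By (\ref{bond}), equation (\ref{main}) also holds for $k=l+2$. The proof first establishes replica symmetry for a single bond, and then propagates it along the chain.

\medskip\noindent
{\bf The planted ensemble.}
We use the planting method, as in \cite{EMS}. Let $\Pb^*=(Z/\E Z)\,\Pb$. Completing the square in the couplings shows that under $\Pb^*$, for each fixed $k$, the pair $(S_{k-1},S_k)$ has law $\omega$ and
\begin{equation}
H(S)=\widetilde H(S)-N\beta_{k-1}f(q(S,S_{k-1}))-N\beta_kf(q(S,S_k)).
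\label{plant}
\end{equation}
Here $\widetilde H$ has the original law and is independent of this pair. We prove the theorem under both $\Pb$ and $\Pb^*$. Under $\Pb^*$ we will not need (B).

Condition (B) has two consequences. First, Gaussian concentration of $\log Z$ gives $\Pb(Z<e^{-\eta N}\E Z)\to0$ for every $\eta>0$. Any event $\mathcal A$ satisfies
\[
\Pb(\mathcal A)\le \Pb(Z<e^{-\eta N}\E Z)+e^{\eta N}\,\Pb^*(\mathcal A).
\]
So an event that is exponentially unlikely under $\Pb^*$ has vanishing probability under $\Pb$.

Second, introduce the tensors
\[
U_p=N^{-p/2}\big\langle\beta_0S_0^{\otimes p}+\beta_1S_1^{\otimes p}\big\rangle,\qquad
\epsilon_N=\E\sum_pa_p|U_p|^2 .
\]
We claim that $\epsilon_N\to0$. Multiply both inverse temperatures by $\alpha$, and let $F_N(\alpha)=N^{-1}\E\log Z$. The annealed value is $\alpha^2\Xi/2$, with $\Xi=(\beta_0^2+\beta_1^2)f(1)+2\beta_0\beta_1f(c)$. Gaussian integration by parts gives $F_N'(\alpha)=\alpha(\Xi-\epsilon_N(\alpha))$, where $\epsilon_N(\alpha)\ge0$ is evaluated in the rescaled measure. Thus (B) implies $F_N(\alpha)\to\alpha^2\Xi/2$ on $[0,1]$. Convexity gives $\liminf F_N'(1)\ge\Xi$, which is the claim.

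\medskip\noindent
{\bf One bond.}
We show that $q_{02}\to u_0$, with exponentially small deviations under $\Pb^*$. The case $\beta_0=0$ is concentration on a sphere, so let $\beta_0>0$. We bound the Franz--Parisi potential by its replica symmetric value, following \cite{EK,HMP}.

We need the following consequence of the Crisanti--Sommers formula \cite{CS}, proved in \cite{Tal,Chen}. Let $F(\zeta)$ be the limit of $N^{-1}\E\log$ of the partition function of a spherical model with covariance $N\zeta$, at unit temperature and with normalized uniform measure. A linear term in $\zeta$ is allowed. For every $s\in[0,1)$,
\begin{equation}
F(\zeta)\le\frac12\Big[\zeta(1)-\zeta(s)+\frac{s}{1-s}+\log(1-s)\Big].
\label{cs}
\end{equation}
Equality holds if $s$ is a maximum point on $[0,1)$ of a primitive of
\[
g(t)=\zeta'(t)-\int_0^t\frac{dt'}{(1-\max(s,t'))^2}
\]
(see \cite[Proposition 2.1]{Tal}).

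Use (\ref{plant}) for the pair $(S_0,S_1)$, and cut the support of $M_2(\cdot|S_1)$ into slices $q(S,S_0)=c^2+(1-c^2)r$, with $-1<r<1$. Put
\[
\xi(r)=\beta_0^2f(c^2+(1-c^2)r),\qquad \psi(r)=\xi(r)+r+\log(1-r).
\]
On $[0,1)$, $\psi$ equals $\Psi_0$ up to a constant and a change of variable. It therefore has a unique maximum point $r_*$, which corresponds to $u_0$. Also $r_*>0$, since $\xi'(0)>0$.

Each slice is a sphere on which the planted terms are constant. Up to a Gaussian constant of order $\sqrt N$, the restriction of $-\beta_0\widetilde H$ to it is a spherical model with $\zeta_r(t)=\xi(r^2+(1-r^2)t)-\xi(r^2)$. The slice thus contributes to $Z_2(S_1)$ with exponential rate $\beta_0\beta_1f(c)+V(r)$, where
\begin{equation}
V(r)=\xi(r)+\tfrac12\log(1-r^2)+F(\zeta_r)
\le\xi(r)-\xi(|r|)+\tfrac12\big[\xi(1)+\psi(|r|)\big].
\label{V}
\end{equation}
The inequality is (\ref{cs}) with $s=|r|/(1+|r|)$. Since $\xi(r)<\xi(|r|)$ for $r<0$, the upper bound has its only maximum at $r_*$.

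The bound is attained at $r=r_*$. Indeed, for $t\ge s$ one finds
\[
g(t)=(1-r_*^2)\,\psi'\big(r_*^2+(1-r_*^2)t\big),
\]
so $\int_s^tg\le0$ by the maximality of $r_*$. On $[0,s]$ the function $g$ is convex, with $g(s)=0$ and $g'(s)=(1-r_*^2)^2\psi''(r_*)\le0$. Hence $g\ge0$ there, and the criterion for equality is met.

Outside an exponentially unlikely event, $\widetilde H$ is $O(N)$ and $O(\sqrt N)$-Lipschitz on the sphere. The regions near $r=\pm1$ are then negligible because of their volume, and the other slices can be approximated by finitely many. Each of these has an exponentially concentrated free energy. It follows, with exponentially small deviations, that
\[
q_{02}\to u_0,\qquad N^{-1}\log Z_2(S_1)\to\beta_0\beta_1f(c)+\tfrac12[\xi(1)+\psi(r_*)].
\]
Applying (\ref{plant}) to $(S_1,S_2)$ gives $-\beta_0H(S_2)/N\to\xi(1)+\beta_0\beta_1f(c)$ in the same sense. The difference of the last two limits is (\ref{entropy}). These statements pass to $\Pb$, and they hold for the other parity by symmetry.

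\medskip\noindent
{\bf Clones.}
Let $b_j$ and $\Gamma_j$ be the mean and the covariance matrix of $S/\sqrt N$ under $M_j(\cdot|S_{j-1})$. Given $H$ and $S_{j-1}$, the overlap $q_{j-2,j}$ has mean $|b_j|^2$ and variance $\Tr\Gamma_j^2+2b_j\cdot\Gamma_jb_j$. Therefore $|b_j|^2\to u_j$ and $\|\Gamma_j\|\to0$ in probability.

Consequently, in its scalar product with a conditionally independent bounded vector, a normalized sample from $M_j(\cdot|S_{j-1})$ can be replaced by $b_j$. This applies to $S_j$ and $S'_j$ seen from the past, and to $S_{j-2}$ and $S'_j$ seen from the future. For $2\le j\le k$ we obtain, in probability,
\begin{equation}
q(S_0,S'_j)=q_{0j}+o(1),\qquad q(S'_j,S_k)=q_{j-2,k}+o(1).
\label{clones}
\end{equation}
Making the replacement at both ends gives $q_{0k}=b_2\cdot b_k+o(1)$, so that
\begin{equation}
|q_{0k}|\le\sqrt{u_0u_k}+o(1).
\label{apriori}
\end{equation}

\medskip\noindent
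{\bf Two integrations by parts.}
We proceed by induction on the distance between the replicas. By symmetry it is enough to take $l=0$ and $k\ge3$, with all overlaps at distance less than $k$ already known to converge. We refine the integrations by parts of \cite{FPRU} by inserting a polynomial test function $\Phi=\Phi(q_{0k})$. This will prove self-averaging.

Given the earlier replicas, $S_k$ lies on a sphere of dimension $N-2$, with center $cS_{k-1}$ and squared radius $N(1-c^2)$. On this sphere the function $S_k\mapsto S_0\cdot S_k$ has gradient $\Pi S_0$, where $\Pi$ projects orthogonally to $S_k$ and $S_{k-1}$. Its Laplacian is $-(N-2)(q_{0k}-cq_{0,k-1})/(1-c^2)$. The divergence theorem for the vector field $\Phi\,e^{-\beta_kH}\,\Pi S_0$ gives
\begin{equation}
\E\Big\langle\Phi\,\Big[\frac{q_{0k}-cq_{0,k-1}}{1-c^2}-\frac{\beta_k}{N}\,\Pi S_0\cdot Y\Big]\Big\rangle=O(1/N),
\label{ibp1}
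\end{equation}
where
\[
Y=-\nabla H(S_k)-\beta_kf'(1)S_k-\beta_{k-1}f'(c)S_{k-1}.
\]
The last two terms of $Y$ are orthogonal to $\Pi S_0$. They are included because, by (\ref{plant}), $Y=-\nabla\widetilde H(S_k)$ under $\Pb^*$. Thus $Y\cdot S_k/N$ and $Y\cdot S_{k-1}/N$ are centered Gaussians of variance $O(1/N)$ under $\Pb^*$. Under $\Pb$ they tend to zero in probability, and also in mean, since $\sup|\nabla H|/\sqrt N$ has bounded moments. We may therefore drop $\Pi$ in (\ref{ibp1}), at the price of an error $o(1)$.

Next we integrate by parts in the couplings. With respect to a measure independent of $H$, the trajectory $(S_0,\dots,S_k)$ has density
\[
Z^{-1}\prod_{j=0}^ke^{-\beta_jH(S_j)}\prod_{j=2}^kZ_j(S_{j-1})^{-1}.
\]
Under $\Pb^*$ the factor $Z^{-1}$ is replaced by a constant. The covariance of $S_0\cdot\nabla H(S_k)/N$ with $H(S)$ is $f'(q(S,S_k))\,q(S_0,S)$. Each denominator $Z_j$ produces a clone, and so
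\begin{align}
-\frac1N\E\big\langle\Phi\;S_0\cdot\nabla H(S_k)\big\rangle
=\E\Big\langle\Phi\,\Big[&\sum_{j=0}^k\beta_jf'(q_{jk})\,q_{0j}\nonumber\\
&-\sum_{j=2}^k\beta_jf'(q(S'_j,S_k))\,q(S_0,S'_j)\Big]\Big\rangle+o(1).
\label{ibp2}
\end{align}
The error comes from $Z^{-1}$ and is absent under $\Pb^*$. It is a contraction of the tensors $U_p$ with unit tensors, hence $O(\sqrt{\epsilon_N})$.

The terms $j=k$ and $j=k-1$ of the first sum in (\ref{ibp2}) cancel the two terms that were added to $Y$. We shift the index of the other terms by two and use (\ref{clones}). Then (\ref{ibp1}) and the induction hypothesis give
\[
\E\big\langle\Phi(q_{0k})\,\mathcal D(q_{0k})\big\rangle\to0 .
\]
Here $\mathcal D(y)$ is the difference of the two sides of (\ref{main}), with $C(0,k)$ replaced by $y$. It is a polynomial, and the choice $\Phi=\mathcal D$ shows that $\mathcal D(q_{0k})\to0$ in probability.

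The unknown $y$ appears on the left of (\ref{main}) and in the terms $j=2$ and $j=k$. Using (\ref{bond}),
\[
\mathcal D(y)=\frac{y}{1-u_k}-\beta_0\beta_k(1-u_0)f'(y)+\text{const}.
\]
For $|y|<\sqrt{u_0u_k}$, the Cauchy--Schwarz inequality on the coefficients of $f''$ gives $|f''(y)|<\sqrt{f''(u_0)f''(u_k)}$. The inequality in (\ref{bond}) then yields $\mathcal D'(y)>0$. Together with (\ref{apriori}), this shows that $\mathcal D$ has exactly one zero in $[-\sqrt{u_0u_k},\sqrt{u_0u_k}]$ and that $q_{0k}$ converges to it. This completes the proof of Theorem 1. By uniqueness, each $C(j,k)$ is continuous in the temperatures wherever (A) holds.

\section{The long chain limit}

We now specialize to the alternating and isothermal chains. We write $m(q)=\beta^2f'(q)$, $\Psi=\Psi_0$ and $u=u_0$, and from now on $e_n$ refers to the limit $C$. The solution $C$ is defined, through $\Pb^*$, whenever (A) holds.

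For comparison, the equilibrium correlation of Langevin dynamics above the static transition obeys \cite{CHS,DS}
\begin{equation}
\dot C_L(t)+C_L(t)+\int_0^tm(C_L(t-t'))\,\dot C_L(t')\,dt'=0,\qquad C_L(0)=1 .
\label{mct}
\end{equation}
G\"otze and Sj\"ogren \cite{GS} proved that the solution is unique and completely monotone. They also proved that it tends to the largest root in $[0,1)$ of $m(q)=q/(1-q)$. In Laplace transform, (\ref{mct}) reads
\begin{equation}
\frac1{1-s\widehat C_L(s)}=1+s+s\,\widehat{m(C_L)}(s).
\label{lap}
\end{equation}

Equation (\ref{main}) is a convolution equation too. For $|z|<1$ define
\[
G=\sum_{n\ge0}e_{n+x}z^n,\qquad G_m=\sum_{n\ge0}m(e_{n+x})z^n,\qquad D=\sum_{n\ge0}(e_n-e_{n+x})z^n .
\]
Then $D=1-(1-z)G$ in the alternating chain, and $D=1+cz-(1-z^2)G$ in the isothermal one. By (\ref{spec}), $D\ge0$ for real $z$. In the alternating chain, (\ref{main}) at odd times gives $C(0,2n+1)=c\,e_n$. Summing (\ref{main}) over the times of the thermal replicas, we get in both cases
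\begin{equation}
(1-\theta z)\,G-c^2=(1-c^2)\,G_m\,D .
\label{gen1}
\end{equation}
Multiplying by $1-z^x$ and eliminating $G$ gives
\begin{equation}
\frac1D=\frac{1-\theta z}{1-c^2}+(1-z^x)\,G_m .
\label{gen2}
\end{equation}

\medskip\noindent
{\bf Theorem 2.} \emph{Assume (A), and in the isothermal case assume also $u<c$. Then $e_n$ converges, as $n\to\infty$, to the largest root in $[0,u]$ of}
\begin{equation}
m(q)=\frac{q}{\kappa(\kappa-xq)} .
\label{plateau}
\end{equation}

The alternating chain thus has the Langevin plateau as soon as $u$ exceeds it, for any $f$. For the isothermal chain, (\ref{plateau}) agrees with the saddle point equation of the one step replica free energy of two coupled copies \cite{KPV,Mez}, at Parisi parameter tending to $1$.

To prove the theorem we first rule out persistent oscillations in the isothermal chain. By (\ref{spec}), $|e_{2n+1}|\le e_{2n}\le u$ for $n\ge1$. For $|b|\le a\le u$ and $0<y<1$ we have
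\[
m(a)-y\,m(b)=y\,[m(a)-m(b)]+(1-y)\,m(a)\le m'(u)\,(a-yb).
\]
Grouping terms in pairs and using (\ref{bond}), we find $G(-y)\ge0$ and $G_m(-y)\le G(-y)/(1-u)^2$. Also $0\le D(-y)\le1-cy$. Insert these bounds in (\ref{gen1}) and let $y\to1$. Since $G(-y)=\int\lambda^2(1+y\lambda)^{-1}d\rho$, Fatou's lemma gives
\begin{equation}
\sum_{n\ge1}(e_{2n}-e_{2n+1})\le\int\frac{\lambda^2\,\rho(d\lambda)}{1+\lambda}
\le\frac{c^2}{1+c}\Big[1-\Big(\frac{1-c}{1-u}\Big)^2\Big]^{-1}<\infty .
\label{odd}
\end{equation}
So $\rho$ has no atom at $-1$. In both chains, therefore, $e_n\to q_\infty=\rho(\{1\})\le u$. Letting $z\to1$ in (\ref{gen2}) shows that $q_\infty$ solves (\ref{plateau}).

It remains to show that $q_\infty$ is the largest root. For $0\le z<1$ put $k_z(\lambda)=(1-z)/(1-z\lambda)$ and
\[
w(z)=(1-z)G(z)=\int k_z(\lambda)\,\lambda^x\rho(d\lambda).
\]
The function $w$ is continuous, with $w(0)=u$ and $w(1^-)=q_\infty$. On $[-1,1]$ one has $k_z(\lambda\lambda')\ge k_z(\lambda)k_z(\lambda')$, because
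\[
(1-z\lambda)(1-z\lambda')-(1-z)(1-z\lambda\lambda')=z(1-\lambda)(1-\lambda')\ge0 .
\]
Expanding each power of $e_{n+x}$ as a multiple integral against the positive measure $\lambda^x\rho$, we conclude that $(1-z)G_m\ge m(w)$.

Let $q\in[0,u]$ be a root of (\ref{plateau}), and suppose that $w(z)=q$ for some $z\in[0,1)$. Multiply (\ref{gen2}) by $D$ and use the last inequality. In the alternating and isothermal cases respectively, this gives
\[
1\ge1+\frac{c^2(1-q)(1-z)}{1-c^2},\qquad\qquad
1\ge\frac{(1-q)^2-z^2(c-q)^2}{(1-q)^2-(c-q)^2}.
\]
Both are false, the second because $q<c$. Hence $w>q$ on $[0,1)$ and $q_\infty\ge q$. This proves Theorem 2.

\medskip\noindent
{\bf Decay of the correlation implies (B).}
Suppose that at every temperature above $T$, (A) holds and $e_n\to0$. We show that (B) holds at $T$.

The two step transition operator is positive and fixes the constants. Hence $N^{-p}|\langle S_0^{\otimes p}\rangle|^2\le\langle q_{0,2n}^p\rangle$ for every $n$. By Theorem 1 under $\Pb^*$, the planted analogue $\epsilon_N^*(\alpha)$ of $\epsilon_N(\alpha)$ then tends to zero for each $\alpha<1$. Differentiating in $\alpha$ and using (\ref{plant}) gives the standard relation \cite{GSV}
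\[
\frac1N\,\E^*\log\frac{Z}{\E Z}=\int_0^1\alpha\,\epsilon_N^*(\alpha)\,d\alpha\to0 .
\]
The left side is the relative entropy per spin of $\Pb^*$ with respect to $\Pb$.

Suppose that $\log\E Z-\E\log Z\ge2\eta N$ along a subsequence. The event $\{Z>e^{-\eta N}\E Z\}$ is then exponentially unlikely under $\Pb$, by concentration. Its $\Pb^*$ probability is at least $1-e^{-\eta N}$. This forces a relative entropy of order $N$, which is a contradiction.

\medskip\noindent
{\bf Continuous time.}
Equation (\ref{gen2}) has two continuous limits. In the first, $c\to1$ at fixed $T$, and we set $h=1-\theta$. Condition (A) holds for $c$ near $1$, where $\Psi$ is strictly concave. By (\ref{spec}), $|e_{n+1}-e_n|\le1-e_1\le h$, so the functions $e_{\lfloor t/h\rfloor}$ have Lipschitz limit points. With $z=e^{-hs}$, (\ref{gen2}) shows that each limit point solves (\ref{lap}) with $m$ replaced by $x^2m$. By uniqueness, $e_{\lfloor t/h\rfloor}$ converges to the full solution of (\ref{mct}) at temperature $T/x$.

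In the second limit the step stays finite. Suppose that along a convergent sequence of temperatures there is a time scale $\tau\to\infty$ with $e_{\lfloor\tau t\rfloor}\to\phi(t)$. With $z=e^{-s/\tau}$, dominated convergence in (\ref{gen2}) gives
\begin{equation}
\frac1{\kappa-xs\widehat\phi(s)}=\frac1\kappa+xs\,\widehat{m(\phi)}(s).
\label{alpha}
\end{equation}
Let $q=\phi(0^+)$. Then (\ref{alpha}) is the Laplace transform of the long time response equation of \cite{FP}, for a stationary solution with response $-x\beta\dot\phi$ and with fast susceptibility $\kappa-xq$ in place of $1-q$. For the alternating chain it is exactly their equilibrium equation, although the constraints are active. For the isothermal chain the two susceptibilities agree when $c=q$.

\section{The pure $p$-spin model}

For $f(q)=q^p$ with $p\ge3$ we can show that the second limit exists and identify it. The Langevin plateau and dynamical temperature are given by
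\[
q_d=\frac{p-2}{p-1},\qquad T_d^2=p\,q_d^{p-2}(1-q_d).
\]

\medskip\noindent
{\bf Theorem 3.} \emph{Fix $c$, with $c^2\ge q_d$ for the alternating chain and $c>(p-2)/p$ for the isothermal chain. Put}
\begin{equation}
(T_*,q_*)=
\begin{cases}
(T_d,\ q_d) & \text{alternating},\\[2pt]
\Big(2\big(\frac{1+c}{2}\big)^{p/2}T_d,\ \ \frac{1+c}{2}\,q_d\Big) & \text{isothermal}.
\end{cases}
\end{equation}
\emph{Conditions (A) and (B) hold for all $T\ge T_*$. As $n\to\infty$, $C(0,2n)$ tends to $0$ if $T>T_*$, and to $q_*$ if $T=T_*$. The time $\tau=q_*^{-1}\sum_{n\ge1}C(0,2n)$ is finite above $T_*$ and diverges as $T\downarrow T_*$. In this limit, for every $t>0$,}
\begin{equation}
C\big(0,2\lfloor\tau t\rfloor\big)\to q_*\,e^{-t}.
\label{master}
\end{equation}
\emph{For Langevin dynamics, with $\tau_L=q_d^{-1}\int_0^\infty C_L$, one has $C_L(\tau_Lt)\to q_d\,e^{-t}$ as $T\downarrow T_d$. The alternating chain and Langevin dynamics thus have the same alpha relaxation.}

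\medskip
The exponential form of the Langevin alpha relaxation in this model is known in mode coupling theory \cite{Leu,CHS}. The new content is that the chain converges to it.

\medskip\noindent
{\bf The transition.}
In both cases $T_*=x(\kappa/x)^{p/2}T_d$ and $q_*=\kappa q_d/x$. With $q=\kappa y/x$, the ratio of the two sides of (\ref{plateau}) is
\[
\Big(\frac{T_*}{T}\Big)^2\,\frac{y^{p-2}(1-y)}{q_d^{p-2}(1-q_d)} .
\]
The function $y^{p-2}(1-y)$ is maximal at $y=q_d$. So for $T\ge T_*$ and $0<q<\kappa/x$ we have
\begin{equation}
m(q)\le\frac{q}{\kappa(\kappa-xq)},\qquad\text{with equality only for }(T,q)=(T_*,q_*).
\label{ineq}
\end{equation}

The sign of $\Psi''(v)$ is that of $m'(v)(1-v)^2-1$. The product $m'(v)(1-v)^2$ is maximal at $v=(p-2)/p$ and decreases beyond. In the alternating case it equals $(T_d/T)^2$ at $v=q_d$. Hence $\Psi$ is strictly concave on $[c^2,1)$, condition (A) holds, and $u>c^2\ge q_d$.

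In the isothermal case the maximum of the product is
\[
\Big(\frac{T_*}{T}\Big)^2\Big(\frac{2(p-1)}{p(1+c)}\Big)^p<1 .
\]
So $\Psi$, extended to $[0,1)$, is strictly concave, and (A) holds. The assumption $c>(p-2)/p$ is equivalent to $q_*<c$. By (\ref{ineq}), $\Psi'(c)=m(c)-c/(1-c^2)<0$, which gives $u<c$. At $T=T_*$,
\[
\Psi'(q_*)=\frac{1-q_*}{(1-q_*)^2-(c-q_*)^2}-\frac1{1-q_*}>0,
\]
which gives $u>q_*$.

Theorem 2 and (\ref{ineq}) now give the stated limits of $C(0,2n)$. Condition (B) follows for all $T\ge T_*$ from the decay of the correlation above $T_*$.

\medskip\noindent
{\bf A sum rule.}
Let $T>T_*$. Then $e_n\to0$, so $m(e_n)=o(|e_n|)$, and $D\to\kappa$ as $z\to1$. The negative parts of the $e_n$ are summable, by (\ref{odd}) in the isothermal case and trivially in the other. The right side of (\ref{gen1}) is therefore at most a constant plus an arbitrarily small multiple of $G$. It follows that $\sum|e_n|<\infty$, and the limit $z\to1$ gives
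\[
\sum_{n\ge x}e_n=\kappa^2\sum_{n\ge x}m(e_n)+\frac{\kappa c^2}{1-c^2}.
\]

In the isothermal chain we can replace each odd term by the preceding even term. By (\ref{odd}), the error stays bounded as $T\downarrow T_*$, since $u<c$ also at $T_*$. Now interpolate $C(0,2n)$ by $\bar C(t)=\int|\lambda|^{xt}\rho(d\lambda)$. This function is positive, nonincreasing and log-convex. The sum rule becomes
\begin{equation}
\int_0^\infty\bar C=\kappa^2p\beta^2\int_0^\infty\bar C^{\,p-1}+O(1),\qquad
\kappa^2p\beta^2q_*^{p-2}\to p-1 ,
\label{sum}
\end{equation}
as $T\downarrow T_*$. The second relation is (\ref{plateau}) at the transition.

\medskip\noindent
{\bf The relaxation function.}
Each $C(0,2n)$ is continuous in $T$, and at $T_*$ the sequence tends to $q_*>0$. Hence $\tau\to\infty$, and we can choose integers $n_T=o(\tau)$ with $\bar C(n_T)\to q_*$. Put
\[
\varphi_T(t)=\bar C(n_T+\tau t)/\bar C(n_T).
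\]
The definition of $\tau$ and (\ref{sum}) give
\begin{equation}
\int_0^\infty\varphi_T\to1,\qquad\int_0^\infty\varphi_T^{\,p-1}\to\frac1{p-1}.
\label{moments}
\end{equation}
Since $\varphi_T$ is log-convex and $\varphi_T(0)=1$, the rate $\gamma_T(t)=-t^{-1}\log\varphi_T(t)$ is nonincreasing. In particular
\[
\varphi_T((p-1)t)-\varphi_T(t)^{p-1}\ge0 .
\]
By (\ref{moments}), the integral of this difference tends to zero.

Take any pointwise subsequential limit $\gamma$ of the monotone functions $\gamma_T$, with values in $[0,\infty]$. Fatou's lemma gives $\gamma((p-1)t)=\gamma(t)$ almost everywhere. Being monotone, $\gamma$ is constant. Near $T_*$ we have $\varphi_T(t)\le\min(1,2/t)$, so dominated convergence applies to the second integral in (\ref{moments}). It gives $\gamma=1$. Therefore $\varphi_T(t)\to e^{-t}$, locally uniformly by monotonicity, and (\ref{master}) follows.

The same argument applies to $C_L$. It is log-convex, continuous in $T$ at fixed time, and tends to $q_d$ at $T_d$. For $T>T_d$ the limit $s\to0$ of (\ref{lap}) gives, as above, the finite sum rule $\int C_L=1+\int m(C_L)$. This is (\ref{sum}) with $\kappa=1$, and the proof of Theorem 3 is complete.

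\medskip
For the isothermal chain, $T_*>2(1-1/p)^{p/2}T_d>T_d$ throughout the range of the theorem. With the natural choice $c=q_d$ and $p=3$, one finds $T_*=\frac{3\sqrt3}{4}T_d\simeq1.30\,T_d$. The force exerted by the constraint, obtained by differentiating $N^{-1}\log\E Z$ and the entropy of the pair with respect to $c$, is $\nu=c/(1-c^2)-m(c)$. By (\ref{ineq}) it is positive. It tends to zero along the transition line as $c\downarrow(p-2)/p$, where also $q_*-c\to0$. At that end point the stationary isothermal chain reaches the regime of inactive constraints considered in \cite{FP}, and it does so with $x=2$.

\section{Perspectives}

For the alpha relaxation of the pure spherical model, the quasi-equilibrium description is exact. A chain of constrained Boltzmann measures with macroscopic steps has the same transition temperature, plateau and relaxation function as Langevin dynamics. The constraints need not be inactive. What matters is that the chain preserves the Boltzmann measure, which the infinite temperature steps ensure.

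The doubling of the fluctuation-dissipation ratio in the isothermal chain has a simple origin. Each replica is weighted by its own Boltzmann factor, and again by that of its neighbor. This does not conflict with the aging results of \cite{FPRU}, where the chain is far from its stationary state. It does show that the choice of chain matters in applications to equilibrium dynamics. Identity (\ref{fdt}) holds for any Hamiltonian, so the same caution applies to the Sherrington--Kirkpatrick model and to short range systems.

Several problems are not covered here. For mixed spherical models we have proved the recursion, the plateau and the limiting equation (\ref{alpha}), but not convergence to a unique relaxation function. For Ising spins we have not derived closed equations. Finally, our proof rests on the shift identity (\ref{shift}), which fails out of stationarity, so aging requires a different argument.

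\end{document}
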